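\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,framed}
\usepackage[round]{natbib}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\detmax}{\textup{\textsc{DetMax}}}
\newcommand{\NP}{\textup{\textsf{NP}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\rme}{\mathrm{e}}
\DeclareMathOperator{\maxdet}{maxdet}
\DeclareMathOperator{\fr}{frac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Near-Optimal Inapproximability of MAP Inference and the Threshold for Exponentiated Determinantal Point Processes}
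\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unconstrained maximum a posteriori (MAP) inference on a determinantal point process (DPP) asks for the largest principal minor of an $n\times n$ positive semi-definite matrix. Ohsaka proved that it is \NP-hard to approximate within $2^{\beta n}$ for $\beta=10^{-10^{13}}$. We first prove \NP-hardness for $\beta=0.335$, and give a deterministic polynomial-time algorithm for $\beta=0.44$. The exact exponent remains open. We then determine the optimal base when the factor is measured by the solution size or the rank $k$: approximation within $(\rme-\epsilon)^k$ is \NP-hard for every $\epsilon>0$, which matches Nikolov's algorithm. Finally, for every $p>2$, the normalizing constant of an exponentiated DPP of exponent $p$ is \NP-hard to approximate within $2^{\Omega(n)}$. This was known for $p\ge 10^{10^{13}}$, and a recent algorithm of Chen and Liu shows that $2$ is the exact threshold. All three hardness results come from one lemma, which uses rotations of constant size to enforce consistency among the occurrences of a variable.
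\end{abstract}

\section{Introduction}
A positive semi-definite matrix $A$ of order $n$ defines a \emph{determinantal point process (DPP)}, which draws $S\subseteq[n]$ with probability proportional to the principal minor $\det(A_S)$. DPPs are a standard model of diverse subsets, largely because they can be normalized and sampled in polynomial time \citep{KT12}. Several other basic tasks are exponentially hard to approximate. This paper is about where that hardness begins.

\paragraph{Unconstrained MAP Inference.}
A most likely set is one that attains $\max_S\det(A_S)$. \citet{Ohs22} showed that approximating this maximum within $2^{\beta n}$ is \NP-hard for $\beta=10^{-10^{13}}$, and asked for a better constant. He compared the bound with the factor $\rme^n$ that follows from \citet{Nik15}. A factor of $2^n$ is also easy: $2^{-n}\det(I+A)$ is the average principal minor, and the method of conditional expectations finds a minor at least that large.

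\paragraph{Size-Constrained MAP Inference.}
Under the constraint $|S|=k$, \citet{Nik15} achieves the factor $\rme^{k+o(k)}$. Hardness is known for a base barely above one, namely $2^{1/506}-\epsilon$ \citep{DEFM15}.

\paragraph{Exponentiated DPPs.}
An \emph{exponentiated DPP (E-DPP)} gives $S$ the weight $\det(A_S)^p$ \citep{MSJ18}. \citet{Ohs22} proved that its normalizing constant is inapproximable for $p\ge10^{10^{13}}$, and asked for the threshold value of $p$.

\begin{framed}
\noindent\textbf{Q1.} \emph{What is the best exponent $\beta$ for unconstrained MAP inference?}\\
\textbf{Q2.} \emph{Is Nikolov's base $\rme$ optimal?}\\
\textbf{Q3.} \emph{At which $p$ does normalizing an E-DPP become hard?}
\end{framed}

\begin{table}[tbp]
\centering\small
\caption{Approximation factors for MAP inference, and ranges of $p$ for E-DPPs. Bold entries are new.}
\label{tab:results}
\begin{tabular}{l|c|c|c}
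\toprule
problem & previous hardness & our hardness & approximability\\
\midrule
unconstrained & $2^{\beta n}$, $\beta=10^{-10^{13}}$ & $\boldsymbol{2^{0.335n}}$ & $\boldsymbol{2^{0.44n}}$\\
$|S|=k$ & $(2^{1/506}-\epsilon)^k$ & $\boldsymbol{(\rme-\epsilon)^k}$ & $\rme^{k+o(k)}$ \citep{Nik15}\\
E-DPP & $p\ge10^{10^{13}}$ & $\boldsymbol{p>2}$ & $p\le2$, via \citet{CL26}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our Contributions}
We settle Q2 and Q3. For Q1 we confine the answer to a short interval, but we do not determine it (see Table~\ref{tab:results}). Our reductions are deterministic and use no unproved conjecture.

\paragraph{(Sections~\ref{sec:hard} and~\ref{sec:alg}) Unconstrained MAP Inference.}
Our main result is the following.
\begin{framed}
\noindent\textbf{Theorems~\ref{thm:main} and~\ref{thm:alg}} (informal)\textbf{.}
\emph{Unconstrained MAP inference is \NP-hard to approximate within $2^{0.335n}>1.26^n$, and can be approximated within $2^{0.44n}<1.36^n$ in polynomial time.}
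\end{framed}
To obtain a large exponent, a reduction cannot afford to spend rows on checking that different occurrences of a variable agree. Our Main Lemma avoids this cost. We take many copies of the instance and rotate all the rows that belong to one variable by a suitable orthogonal matrix. Selecting all or none of these rows is unaffected. Selecting part of them is essentially no better than selecting a random part.

\paragraph{(Section~\ref{sec:size}) Size-Constrained MAP Inference.}
The same lemma gives a tight bound in terms of size and rank.
\begin{framed}
\noindent\textbf{Theorem~\ref{thm:size}} (informal)\textbf{.}
\emph{For every $\epsilon>0$, size-constrained MAP inference is \NP-hard to approximate within $(\rme-\epsilon)^k$. So is unconstrained MAP inference on matrices of rank $k$.}
\end{framed}

\paragraph{(Section~\ref{sec:edpp}) Exponentiated DPPs.}
The lemma also controls sums of powers of minors.
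\begin{framed}
\noindent\textbf{Theorem~\ref{thm:edpp}} (informal)\textbf{.}
\emph{For every fixed $p>2$, the normalizing constant of an E-DPP is \NP-hard to approximate within $2^{\Omega(n)}$.}
\end{framed}

\subsection{Related Work}
\paragraph{MAP Inference on DPPs.}
Exponential hardness under a size constraint is due to \citet{Kou06}, \citet{CM13} and \citet{DEFM15}. Without the constraint, \citet{KT12} obtained the factor $\frac98-\epsilon$, and \citet{Ohs22} obtained an exponential factor by extending the reduction of \citet{CM13}. Recent algorithms achieve $\rme^{O(k)}$ under partition constraints \citep{BX26,SV26} and under general matroid constraints \citep{BLSX26}. These papers do not determine the base. The relaxation of \citet{NS16}, applied to the columns of $[A\mid I]$, estimates the unconstrained optimum within $\rme^{n/2}$.

\paragraph{Exponentiated DPPs.}
\citet{ALOV19} treated exponents $p\le1$ through log-concave polynomials. \citet{CL26} recently gave a fully polynomial-time randomized approximation scheme (FPRAS) for coefficients of a product of two log-concave polynomials. They apply it to products of two DPPs, which covers $p=2$. The range $p\le2$ follows from these two papers (Observation~\ref{obs:fpras}); only the hardness side is ours.

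\paragraph{Sources of Our Techniques.}
The Main Lemma is in the spirit of asymptotic freeness \citep{Voi91}. Computing a Haar average of determinants by permutations is an idea from finite free probability \citep{MSS22}, and the last step of the proof is a capacity estimate in the style of \citet{Gur08}. Lemma~\ref{lem:triples} runs the test of \citet{Has01} on a layered game as in \citet{DGKR05}. Lemma~\ref{lem:hitting} is a variant of a theorem of \citet{GT05}, which builds on \citet{Fei98}. Exact covers were first encoded by volumes in \citet{CM09}. The potential in our algorithm was suggested by the linx bound of \citet{Ans20}.

\subsection{Notations and Definitions}
We write $[n]=\{1,\dots,n\}$ and $\det(A_\emptyset)=1$, and put
\[
\maxdet(A)=\max_{S\subseteq[n]}\det(A_S),\qquad \ZZ^p(A)=\sum_{S\subseteq[n]}\det(A_S)^p .
\]
The expression $\ZZ^p(A)^{1/p}$ means $\maxdet(A)$ when $p=\infty$. The operator norm is $\|\cdot\|$, the all-ones matrix is $J$, and $D_t$ is the diagonal matrix with diagonal $t$. The vector $\chi_S\in\{\pm1\}^n$ equals $+1$ exactly on $S$. For a real $s$, let $s^+=\max(s,0)$ and $s^-=\max(-s,0)$.

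The \emph{Cayley transform} of $A\succeq0$ is the symmetric matrix $M=(A-I)(A+I)^{-1}$, which has $\|M\|\le1$. Every symmetric $M$ with $\|M\|<1$ is the Cayley transform of $(I+M)(I-M)^{-1}\succ0$. Let $g_M(t)=\det(I+MD_t)$. This function is positive on $(-1,1)^n$. Since $(A+I)(I+MD_t)=A(I+D_t)+(I-D_t)$,
\begin{equation}\label{eq:cayley}
\det(A_S)=\kappa(A)\,g_M(\chi_S),\qquad\text{where }\kappa(A)=2^{-n}\det(I+A).
\end{equation}
As $g_M$ is affine in each coordinate, for $t\in[-1,1]^n$ we have
\begin{equation}\label{eq:affine}
g_M(t)=\E\,g_M(\chi_S),\quad\text{where $S$ contains each $i$ independently with probability }\tfrac{1+t_i}{2}.
\end{equation}

\section{Inapproximability of Unconstrained MAP Inference}\label{sec:hard}
\begin{definition}
The input of \detmax{} is a positive semi-definite $A\in\mathbb{Q}^{n\times n}$. A \emph{$\rho$-approximation} is a set $S$ with $\det(A_S)\ge\maxdet(A)/\rho$. In $k$-\detmax, both the solution and the maximum are restricted to sets of size $k$.
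\end{definition}

\begin{theorem}\label{thm:main}
There are constants $\lambda_c,\lambda_s$ with $\lambda_c-\lambda_s>0.335$ for which it is \NP-hard to distinguish $\maxdet(A)\ge2^{\lambda_cn}$ from $\maxdet(A)<2^{\lambda_sn}$. Hence \detmax{} is \NP-hard to approximate within $2^{0.335n}$.
\end{theorem}

\paragraph{Outline.}
Section~\ref{sec:games} states the parity problem from which we reduce, and Section~\ref{sec:gadget} expresses parity by a determinant. Section~\ref{sec:mainlemma} states the Main Lemma and deduces Theorem~\ref{thm:main}. Section~\ref{sec:mainproof} proves the Main Lemma.

\subsection{Projection Games and Parity Constraints}\label{sec:games}
A \emph{projection game} consists of a bipartite graph $(X,Y,E)$, an alphabet $\Sigma$, and maps $\pi_e:\Sigma\to\Sigma$ for $e\in E$. A labeling $\sigma$ satisfies $e=(x,y)$ if $\pi_e(\sigma(x))=\sigma(y)$. The \emph{value} is the largest fraction of edges that a labeling satisfies.

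\begin{theorem}[\citealp{ALMSS98,Raz98}; see \citealp[Sections~2.1--2.2]{Ohs22}]\label{thm:lc}
For every $\delta>0$ there are $\Sigma$ and $\Delta$ such that it is \NP-hard to distinguish value $1$ from value at most $\delta$ for projection games with alphabet $\Sigma$ on $\Delta$-regular graphs.
\end{theorem}

Determinants offer no free negation, so we treat a literal and its negation as unrelated variables. Let $V$ be a finite set with a fixed-point-free involution $v\mapsto-v$. For $t:V\to[-1,1]$, write $\tau_t(v)=(t(v),t(-v))$. Call $t$ \emph{odd} if $t(-v)=-t(v)$ for all $v$.

\begin{definition}
A triple $(\tau_1,\tau_2,\tau_3)$ of random points of $[-1,1]^2$ is \emph{decoupled} if:
\begin{itemize}
\item the three points have the same law, which is invariant under swapping the two coordinates;
\item $\tau_1$ is independent of $(\tau_2,\tau_3)$;
\item $\tau_2$ and $\tau_3$ are conditionally i.i.d.\ given some random variable.
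\end{itemize}
\end{definition}

The next lemma is proved in Appendix~\ref{app:csp}.

\begin{lemma}\label{lem:triples}
Let $h:([-1,1]^2)^3\to\mathbb{R}$ be continuous, let $h^*$ be the supremum of $\E h$ over decoupled triples, and let $\epsilon>0$. There is $d$ such that, given a list of triples $(v_1,v_2,v_3)\in V^3$ in which each element occurs at most $d$ times, it is \NP-hard to distinguish the following cases:
\begin{itemize}
\item (Completeness) Some odd $t:V\to\{\pm1\}$ has $t(v_1)t(v_2)t(v_3)=1$ on at least a $1-\epsilon$ fraction of the list.
\item (Soundness) For every $t:V\to[-1,1]$, the average of $h(\tau_t(v_1),\tau_t(v_2),\tau_t(v_3))$ over the list is at most $h^*+\epsilon$.
\end{itemize}
\end{lemma}

\subsection{A Determinantal Gadget for Parity}\label{sec:gadget}
Name the edges of the complete graph $K_4$ by $1,1',2,2',3,3'$, where $i$ is the edge $\{i,4\}$ and $i'$ is the edge disjoint from it. Let $G$ be the $3\times6$ signed incidence matrix of $K_4$ with one row deleted, and put
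\[
M_4=2G^\top(GG^\top)^{-1}G-I,\qquad M_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Both matrices are symmetric of norm $1$. For $\tau_i=(t_i,t_i')\in[-1,1]^2$, write
\[
a_i=\tfrac12(t_i+t_i'),\qquad o_i=\tfrac12(t_i-t_i'),\qquad s_i=t_it_i'=a_i^2-o_i^2 .
\]
Then $g_{M_2}(\tau_1)=1-s_1$. Let $W=g_{M_4}(\tau_1,\tau_2,\tau_3)$.

\begin{lemma}\label{lem:K4}
We have
\[
W=1-s_1s_2s_3+2o_1o_2o_3-(1-s_1)a_2a_3-(1-s_2)a_1a_3-(1-s_3)a_1a_2 .
\]
\end{lemma}
\begin{proof}
The Cayley transform of $\lambda G^\top G$ tends to $M_4$ as $\lambda\to\infty$. By \eqref{eq:cayley} and the matrix-tree theorem, $g_{M_4}(\chi_S)$ equals $2^6/16=4$ if $S$ is a spanning tree, and $0$ otherwise. So by \eqref{eq:affine}, $W/4$ is the probability of drawing a spanning tree.

The four stars take one edge from each pair $\{i,i'\}$, with an even number of primed edges. The twelve paths take two, one and zero edges from the three pairs, in some order. Pair $i$ supplies only $i$, or only $i'$, with probabilities $(1-s_i\pm2o_i)/4$. It supplies both edges, or neither, with probabilities $(1+s_i\pm2a_i)/4$. Therefore
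\[
W=\tfrac14\prod_i(1-s_i)+2o_1o_2o_3+\tfrac14\sum_j(1-s_j)\bigl((1+s_i)(1+s_k)-4a_ia_k\bigr),
\]
where $\{i,k\}=[3]\setminus\{j\}$ in the sum. Expanding gives the formula.
\end{proof}

For an odd Boolean assignment, $W=(1+t_1t_2t_3)^2$, which is $4$ when the parity holds. The next lemma, proved in Appendix~\ref{app:gadget}, shows that decoupled assignments do much worse. The term from $M_2$ lets the exponent pass $\frac13$, the value suggested by $4=2^{6/3}$.

\begin{lemma}\label{lem:gadget}
Let $H=6\ln W+\ln(1-s_1)$. Every decoupled triple supported on a compact subset of $((-1,1)^2)^3$ satisfies $\E H\le0.182$.
\end{lemma}

\subsection{Main Lemma and Proof of Theorem~\ref{thm:main}}\label{sec:mainlemma}
\begin{definition}
A \emph{block system} $\BB$ is a rational positive semi-definite block-diagonal matrix $B$ of order $n_0$, together with a map $\nu:[n_0]\to V$ that labels its indices by variables. It is \emph{$d$-bounded} if every block has order at most $d$ and every variable labels at most $d$ indices. For $z\in[0,1]^V$, let $\mu_z$ be the law of the set that contains each $i\in[n_0]$ independently with probability $z_{\nu(i)}$. For $1<p\le\infty$, define
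\[
\fr_p(\BB)=\max_{z\in[0,1]^V}\ \sum_{S\subseteq[n_0]}\mu_z(S)^{1-1/p}\det(B_S).
\]
\end{definition}
For fixed $z$, this sum is the product of the corresponding sums for the blocks.

\begin{lemma}[Main Lemma]\label{lem:main}
For all $d$ and $\epsilon>0$, there are an integer $\ell$ and a deterministic polynomial-time algorithm with the following property. Given a $d$-bounded block system $\BB$, it outputs $A=Q^\top(B\otimes I_\ell)Q$, of order $n=\ell n_0$, where $Q$ is rational and orthogonal, and:
\begin{itemize}
\item (Completeness) For every $U\subseteq V$ and $R=\nu^{-1}(U)$, the matrix $A$ has a principal minor of order $\ell|R|$ equal to $\det(B_R)^\ell$.
\item (Soundness) For every $1<p\le\infty$, we have $\ZZ^p(A)^{1/p}\le\rme^{\epsilon n}\fr_p(\BB)^\ell$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For rational $\theta\in(0,1)$, let $h(\tau)=H(\theta\tau)$. This function is continuous, and $h^*\le0.182$ by Lemma~\ref{lem:gadget}. On an odd Boolean assignment,
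\[
h=12\ln(1+\theta^3t_1t_2t_3)+\ln(1+\theta^2).
\]
When the parity holds, this tends to $13\ln2>9.0109$ as $\theta\to1$. Fix $\theta$ close to $1$, and then apply Lemma~\ref{lem:triples} with $\epsilon$ small. We may thus assume that the average of $h$ is at least $9.01$ for some Boolean $t$ in the completeness case, and at most $0.183$ for all $t$ in the soundness case.

Let $B_4$ and $B_2$ have Cayley transforms $\theta M_4$ and $\theta M_2$. For each of the $m$ triples, create six copies of $B_4$ labeled $(v_1,-v_1,v_2,-v_2,v_3,-v_3)$ and one copy of $B_2$ labeled $(v_1,-v_1)$. This is a bounded block system of order $38m$. Put $\kappa_0=\kappa(B_4)^6\kappa(B_2)$. By \eqref{eq:cayley} and \eqref{eq:affine}, with $t=2z-1$,
\[
\sum_S\mu_z(S)\det(B_S)=\kappa_0^m\exp\Bigl(\sum_{(v_1,v_2,v_3)}h(\tau_t(v_1),\tau_t(v_2),\tau_t(v_3))\Bigr).
\]
For Boolean $z$, the left side is a single minor of the form $\det(B_{\nu^{-1}(U)})$.

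Apply Lemma~\ref{lem:main} with error $10^{-5}$, so that $n=38\ell m$. The two cases give
\[
\maxdet(A)\ge(\kappa_0\rme^{9.01})^{n/38}\qquad\text{and}\qquad\maxdet(A)<(\kappa_0\rme^{0.184})^{n/38},
\]
respectively. Finally, $8.826/(38\ln2)>0.335$.
\end{proof}

\subsection{Proof of Main Lemma}\label{sec:mainproof}
We use concentration of measure in the following form.

\begin{theorem}[\citealp[Theorem~5.17]{Mec19}]\label{thm:conc}
There is an absolute constant $c>0$ with the following property. Give a finite product of groups $\mathrm{SO}(n_i)$, with all $n_i\ge\ell\ge3$, its Haar measure and the $\ell_2$-sum of the Frobenius distances. Then every $\Lambda$-Lipschitz function $F$ satisfies $\Pr[|F-\E F|\ge u]\le2\exp(-c\ell u^2/\Lambda^2)$.
\end{theorem}

We prove the lemma with $5\epsilon$ in place of $\epsilon$, and discard unused variables. Choose $\theta\in(0,1)$ with $2/(1+\theta)\le\rme^\epsilon$, and then $L$ with $\theta^L/(1-\theta)\le\epsilon$. Put $\eta=\epsilon/(Ld^{2L})$ and $q=Ld^{2L}+1$.

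\paragraph{A Finite Supply of Rotations.}
A \emph{color} is a pair $c=(c_1,c_2)\in[q]\times[d]$. Each color will receive a matrix $Q_c\in\mathrm{SO}(c_2\ell)$, viewed as an array of $\ell\times\ell$ \emph{cells}. A \emph{word} is a function of $(Q_c)_c$ obtained as follows. Fix a diagonal sign matrix $D^{(c)}$ for each color, multiply a sequence of at most $L$ cells of the matrices $Q_cD^{(c)}Q_c^\top$, and take the trace.

\begin{claim}\label{clm:words}
For all large $\ell$, there are rational matrices $Q_c$ at which every word is within $\eta\ell$ of its Haar mean.
\end{claim}
\begin{proof}
Cells have norm at most $1$. Replacing $Q_c$ by $Q_c'$ changes a cell by at most $2\|Q_c-Q_c'\|_F$ in Frobenius norm. Hence every word is $2L\sqrt\ell$-Lipschitz. By Theorem~\ref{thm:conc}, it deviates from its mean by $\eta\ell$ or more with probability $\exp(-\Omega(\ell^2))$. There are only $2^{O(\ell)}$ words, including the choice of signs. So for large $\ell$, the set on which all deviations are below $\eta\ell$ is nonempty. This set is open, and rational points are dense in the special orthogonal group.
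\end{proof}

Fix such an $\ell$, large enough that also $\ln(d\ell+1)\le\epsilon\ell$, and fix the matrices $Q_c$. They depend only on $d$ and $\epsilon$, so they are constants of the algorithm.

\paragraph{Our Reduction.}
Join two variables if they occur in a common block. This graph has degree at most $d^2$. Greedily choose $c_1(v)\in[q]$ so that distinct variables within distance $L$ receive different values, and put $c_2(v)=|\nu^{-1}(v)|$. Index $\widehat B=B\otimes I_\ell$ by $[n_0]\times[\ell]$, and call $C_v=\nu^{-1}(v)\times[\ell]$ the \emph{cloud} of $v$. Let $Q$ be the direct sum that acts on $C_v$ as $Q_{c(v)}$. Output $A=Q^\top\widehat BQ$.

\paragraph{Completeness.}
The set $S=R\times[\ell]$ is a union of clouds. Hence $A_S$ is orthogonally similar to $\widehat B_S=B_R\otimes I_\ell$.

\paragraph{Soundness.}
Let $M^0$ be the Cayley transform of $B$, let $M=M^0\otimes I_\ell$, and let $\kappa=\kappa(\widehat B)=\kappa(A)$. Fix a set $S$, and put $Y=QD_{\chi_S}Q^\top$. The Cayley transform of $A$ is $Q^\top MQ$. Apply \eqref{eq:affine} to it at $t=\theta\chi_S$, and keep only the term of $S$ itself. This gives
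\begin{equation}\label{eq:smooth}
\det(A_S)\le\Bigl(\frac2{1+\theta}\Bigr)^n\kappa\det(I+\theta MY)\le\rme^{\epsilon n}\kappa\det(I+\theta MY).
\end{equation}
Define $\widetilde Y$ in the same way as $Y$, but with an independent Haar rotation on each cloud.

\begin{claim}\label{clm:haar}
$\det(I+\theta MY)\le\rme^{3\epsilon n}\,\E\det(I+\theta M\widetilde Y)$.
\end{claim}
\begin{proof}
Consider the series $\ln\det(I+\theta MY)=\sum_{k\ge1}(-1)^{k-1}\theta^k\tr((MY)^k)/k$. Its terms with $k>L$ contribute at most $\epsilon n$ in absolute value, and the same holds for $\widetilde Y$. For $k\le L$, expand in cells:
\[
\tr((MY)^k)=\sum M^0_{j_ki_1}M^0_{j_1i_2}\cdots M^0_{j_{k-1}i_k}\,\tr(Y_{i_1j_1}\cdots Y_{i_kj_k}).
\]
A term vanishes unless each pair $i_r,j_r$ has a common label and each entry of $M^0$ lies within a block. At most $n_0d^{2k}$ terms remain, each with a coefficient in $[-1,1]$.

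The variables in one such term are within distance $L$ of each other, so distinct ones have distinct colors. Its trace is therefore a word, and the Haar mean of that word is the expectation of the same trace for $\widetilde Y$. By Claim~\ref{clm:words}, the truncated series differs from its expectation for $\widetilde Y$ by at most $Ln_0d^{2L}\eta\ell=\epsilon n$. Thus
\[
\ln\det(I+\theta MY)\le3\epsilon n+\E\ln\det(I+\theta M\widetilde Y),
\]
and Jensen's inequality finishes the proof.
\end{proof}

The \emph{profile} of $S$ is the vector $(|S\cap C_v|)_{v}$. Let $S'$ be a uniformly random set with the profile of $S$.

\begin{claim}\label{clm:perm}
$\E\det(I+\theta M\widetilde Y)=\E\,g_M(\theta\chi_{S'})$.
\end{claim}
\begin{proof}
By the Cauchy--Binet formula,
\[
\det(I+\theta M\widetilde Y)=\sum_{|T|=|T'|}\theta^{|T|}\det(M_{T,T'})\det(\widetilde Y_{T',T}).
\]
Coordinate reflections commute with $D_{\chi_S}$, so using the full orthogonal groups would give $\widetilde Y$ the same law. This law is thus invariant under conjugation by signed permutations that preserve the clouds. Sign changes show that the terms with $T\ne T'$ have mean zero.

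Permutations show that $\E\det(\widetilde Y_{T,T})$ is the expected average of the principal minors with the profile of $T$. That average is a product, over the clouds, of normalized elementary symmetric functions of the eigenvalues. It is therefore the same for $\widetilde Y$ as for $D_{\chi_S}$, and equals $\E\det((D_{\chi_{S'}})_{T,T})$. Summing over $T$ proves the claim.
\end{proof}

Let $b(S)=\det(\widehat B_S)$. Let $\mathsf P$ be the operator that averages a set function over each profile class. Let $\mathsf N$ be the operator that averages it over independent flips of the elements, each with probability $(1-\theta)/2$. These operators commute. The operator $\mathsf N$ is doubly stochastic, so it does not increase $\ell_p$ norms. By \eqref{eq:smooth} and the two claims, $\det(A_S)\le\rme^{4\epsilon n}(\mathsf P\mathsf Nb)(S)$ for all $S$. Consequently,
\begin{equation}\label{eq:norm}
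\ZZ^p(A)^{1/p}\le\rme^{4\epsilon n}\|\mathsf Pb\|_p .
\end{equation}

The number of profiles is $\Pi=\prod_v(|C_v|+1)\le(d\ell+1)^{n/\ell}\le\rme^{\epsilon n}$. Fix the class $\mathcal C$ of a profile $(k_v)_v$, and let $\bar b$ be the value of $\mathsf Pb$ on it. Put $z_v=k_v/|C_v|$. The measure $\mu_z^{\otimes\ell}$ gives all members of $\mathcal C$ the same mass $w$. Each $k_v$ is a mode of the corresponding binomial distribution, so $w|\mathcal C|\ge1/\Pi$. Hence
\[
\fr_p(\BB)^\ell\ge\sum_{S\in\mathcal C}w^{1-1/p}\,b(S)=w^{1-1/p}|\mathcal C|\,\bar b\ge\Pi^{-(1-1/p)}|\mathcal C|^{1/p}\,\bar b .
\]
Summing $p$-th powers over the classes, or taking the maximum if $p=\infty$, yields $\|\mathsf Pb\|_p\le\Pi\fr_p(\BB)^\ell$. With \eqref{eq:norm}, this proves Lemma~\ref{lem:main}.\qed

\section{An Approximation Algorithm for Unconstrained MAP Inference}\label{sec:alg}
\begin{theorem}\label{thm:alg}
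\detmax{} has a deterministic polynomial-time $2^{0.44n}$-approximation algorithm.
\end{theorem}

Let $M$ be the Cayley transform of $A$, and write $g=g_M$. By \eqref{eq:cayley}, our task is to maximize $g$ over $\{\pm1\}^n$. Any $t\in[-1,1]^n$ can be rounded one coordinate at a time without decreasing $g$, so a good fractional point suffices. We begin by showing how to recenter $g$ at a point.

\begin{lemma}\label{lem:center}
For $t\in(-1,1)^n$, define
\[
R=(I+MD_t)^{-1}M,\qquad C=(I-D_t^2)^{1/2},\qquad N=D_t+CRC .
\]
Then $N$ is symmetric and $\|N\|\le1$. For $s\in[-1,1]^n$, the point $t\oplus s$ with coordinates $(t_i+s_i)/(1+t_is_i)$ satisfies
\[
g(t\oplus s)=g(t)\,\frac{\det(I+ND_s)}{\prod_i(1+t_is_i)} .
\]
\end{lemma}
\begin{proof}
We have $R=M(I+D_tM)^{-1}=R^\top$. Since $D_{t\oplus s}-D_t=C^2D_s(I+D_tD_s)^{-1}$,
\[
g(t\oplus s)/g(t)=\det\bigl(I+CRC\,D_s(I+D_tD_s)^{-1}\bigr),
\]
which is the stated identity. Taking $s$ constant shows that $\det(I+sN)>0$ for all $s\in(-1,1)$. Hence $\|N\|\le1$.
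\end{proof}

\paragraph{Our Algorithm.}
Put $\eta=10^{-6}/3$, $\theta=0.38$, and $\Psi(t)=\ln g(t)-\frac12\sum_i\ln(1+t_i^2)$.
\begin{enumerate}
\item Start at $t=0$. Change one coordinate by $\pm\eta$, staying in $[-\frac23,\frac23]^n$, as long as some such move multiplies $\rme^{2\Psi}$ by more than $1+\eta^2$.
\item For the final $t$ and its matrix $N$, let $\Gamma(x)=\sum_{i,j:\,x_i\ne x_j}N_{ij}^2$, a sum over ordered pairs. Find $x'\in\{\pm1\}^n$ with $\Gamma(x')\ge0.87\max_x\Gamma(x)$.
\item Round the better of the two points $t\oplus(\pm\theta x')$.
\end{enumerate}
Step~1 makes $O(n)$ moves, because $0\le\Psi\le n\ln2$ throughout. Step~2 is a weighted \textsc{MaxCut} problem. It is solved by the $0.878$-approximation algorithm of \citet{GW95}, derandomized by \citet{MR99}. The values $\rme^{2\Psi}$ and $N_{ij}^2$ are rational.

The analysis shows that if the optimum is much better than $t$, then it defines a large cut, and that a large cut improves $t$.

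\begin{lemma}\label{lem:upper}
If $x\in\{\pm1\}^n$ and $g(x)>0$, then
\[
\ln g(x)-\ln g(t)\le\bigl(\tfrac12\ln2+0.005-\tfrac18\bigr)n+\tfrac18\Gamma(x).
\]
\end{lemma}
\begin{proof}
Put $U=ND_x$, $Z=\frac12(U+U^\top)$ and $y_i=x_it_i$. Since $t\oplus x=x$, the left side equals $\ln\det(I+U)-\sum_i\ln(1+y_i)$. We have
\[
(I+U)^\top(I+U)=2(I+Z)-(I-U^\top U),
\]
where $I-U^\top U\succeq0$ and $0\prec2(I+Z)\preceq4I$. Concavity of $\ln\det$ gives
\[
2\ln\det(I+U)\le\ln\det(2I+2Z)-\tfrac14\tr(I-U^\top U).
\]
Also $Z_{ij}=N_{ij}(x_i+x_j)/2$, so $\tr(U^\top U)=\tr(Z^2)+\Gamma(x)$. With $\phi(z)=\frac12\ln(1+z)+\frac18z^2$, we obtain
\begin{equation}\label{eq:trace}
\ln\det(I+U)\le\bigl(\tfrac12\ln2-\tfrac18\bigr)n+\tfrac18\Gamma(x)+\tr\phi(Z).
\end{equation}

Let $\psi$ equal $\phi$ on $(-1,\frac16]$, and continue it along the tangent line beyond $\frac16$. Then $\psi$ is increasing and concave. On $[\frac16,1]$,
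\[
(\psi-\phi)'(z)=\frac{(z-\frac16)(\frac57-z)}{4(1+z)},\qquad(\psi-\phi)(\tfrac57)<0.0048,\qquad(\psi-\phi)(1)>0 .
\]
Hence $\phi\le\psi\le\phi+0.0048$ on $(-1,1]$. By Jensen's inequality, $\tr\phi(Z)\le\sum_i\psi(Z_{ii})$. In view of \eqref{eq:trace}, it remains to show that $\psi(Z_{ii})\le\ln(1+y_i)+0.005$ for each $i$.

If $y_i=\frac23$, this follows from $\psi(1)<0.48<\ln\frac53$. Otherwise, Step~1 could have moved $t_i$ in the direction $x_i$. We have $\partial_i\ln g=R_{ii}$ and $\partial_i^2\ln g=-R_{ii}^2$, and $\|R\|\le3$ on the box. Thus $|\partial_i^2\Psi|\le10$, and termination implies $x_i\partial_i\Psi\le6\eta$. Writing $m(y)=2y/(1+y^2)$, we get
\[
Z_{ii}=x_iN_{ii}=m(y_i)+(1-t_i^2)\,x_i\partial_i\Psi\le m(y_i)+6\eta .
\]
Here $m(y_i)\ge-\frac{12}{13}$, and $\psi'\le7$ on $[-\frac{12}{13},\infty)$. So $\psi(Z_{ii})\le\phi(m(y_i))+0.005$. Finally,
\[
\phi(m(y))=\ln(1+y)-\tfrac12\ln(1+y^2)+\frac{y^2}{2(1+y^2)^2}\le\ln(1+y),
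\]
because $\ln(1+v)\ge v/(1+v)$ for $v\ge0$.
\end{proof}

\begin{lemma}\label{lem:round}
One of the two points $t'=t\oplus(\pm\theta x')$ satisfies
\[
\ln g(t')-\ln g(t)\ge\theta^2\Gamma(x')+\tfrac n2\ln(1-\theta^2).
\]
\end{lemma}
\begin{proof}
Put $U=ND_{x'}$. By Lemma~\ref{lem:center}, the two differences sum to at least
\[
\ln\det(I-\theta^2U^2)=-\sum_{k\ge1}\theta^{2k}\tr(U^{2k})/k .
\]
Now use $\tr(U^2)=\sum_{i,j}N_{ij}^2-2\Gamma(x')\le n-2\Gamma(x')$, and $\tr(U^{2k})\le n$ for $k\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $x$ be optimal, so that $g(x)\ge g(0)=1$. Since $0.87\,\theta^2>\frac18$, Lemmas~\ref{lem:upper} and~\ref{lem:round} give
\[
\frac1n\ln\frac{g(x)}{g(t')}\le\tfrac12\ln2+0.005-\tfrac18-\tfrac12\ln(1-\theta^2)<0.3046<0.44\ln2 .\qedhere
\]
\end{proof}

\section{Optimal Inapproximability in Terms of Size and Rank}\label{sec:size}
\begin{theorem}\label{thm:size}
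For every $\epsilon\in(0,1)$, it is \NP-hard to approximate $k$-\detmax{} within $(\rme-\epsilon)^k$, even if $k=\rank A$. It is also \NP-hard to approximate \detmax{} within $(\rme-\epsilon)^{\rank A}$.
\end{theorem}
The base is optimal in both statements. For the second, run the algorithm of \citet{Nik15} for every size up to the rank.

We reduce from exact hitting set. A \emph{constraint} $c$ is a nonempty sequence of variables, called its entries. For $z\in[0,1]^V$, select each entry independently, with probability equal to the value of its variable. Let $z(c)$ be the expected number of selected entries, and let $P_z(c)$ be the probability that exactly one is selected. The following lemma is proved in Appendix~\ref{app:csp}.

\begin{lemma}[cf.\ \citealp{GT05}]\label{lem:hitting}
For every $\epsilon>0$ there is $d\ge2$ with the following property. Given a list of constraints of length at most $d$, in which each variable occurs at most $d$ times, it is \NP-hard to distinguish the following cases, where $\E_c$ is the average over the list:
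\begin{itemize}
\item (Completeness) Some $U\subseteq V$ contains exactly one entry of every constraint.
\item (Soundness) Every $z\in[0,1]^V$ with $\E_cz(c)\le4$ has $\E_cP_z(c)\le1/\rme+\epsilon$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Apply Lemma~\ref{lem:hitting} with a small error $\eta$, and take an integer $\lambda\ge1/\eta$. For each of the $m$ constraints, create a block $\lambda J$ labeled by its entries. The principal minors of this block are $1$, $\lambda$ and $0$ on sets of size $0$, $1$ and at least $2$, respectively. Apply Lemma~\ref{lem:main} with error $\eta/d$. The output has rank $k=\ell m$ and order $n\le dk$.

In the completeness case, $A$ has a principal minor of order $k$ equal to $\lambda^k$.

In the soundness case, fix $z$. The block of $c$ contributes a factor of at most $1+\lambda P_z(c)$ to the sum that defines $\fr_\infty$. If $\E_cz(c)\le4$, the AM--GM inequality bounds the product of these factors by $(\lambda(1/\rme+2\eta))^m$. The factor is also at most $2\lambda\,\E\,2^{-|S|}\le2\lambda\rme^{-z(c)/2}$, where $S$ is the set of selected entries. So if $\E_cz(c)>4$, the product is at most $(2\lambda/\rme^2)^m\le(\lambda/\rme)^m$. Therefore
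\[
\maxdet(A)\le\bigl(\rme^\eta(1/\rme+2\eta)\,\lambda\bigr)^k .
\]
Taking $\eta$ small enough proves both statements.
\end{proof}

\begin{remark}
If $\lambda$ is a perfect square, the reduction also provides a rational $k\times n$ matrix $G$ with $A=G^\top G$. So the largest absolute $k\times k$ subdeterminant of a $k\times n$ matrix is \NP-hard to approximate within $(\rme-\epsilon)^{k/2}$.
\end{remark}

\section{The Threshold for Exponentiated DPPs}\label{sec:edpp}
\begin{theorem}\label{thm:edpp}
For every fixed $p>2$ there is $c_p>0$ such that it is \NP-hard to approximate $\ZZ^p(A)$ within $2^{c_pn}$ for positive semi-definite $A\in\mathbb{Q}^{n\times n}$.
\end{theorem}
\begin{proof}
Put $r=1-1/p>\frac12$ and $\gamma=1-2^{1-2r}>0$. Take $m$ constraints from Lemma~\ref{lem:hitting} with $\epsilon=0.1$. In the soundness case, every Boolean $z$ violates at least $m/d$ constraints. Indeed, if $\E_cz(c)\le4$, it violates at least half of them. Otherwise, the violated fraction $f$ satisfies $1+df>4$.

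\smallskip\noindent\emph{Reduction.}
Fix an integer $b\ge2d^2/\gamma$ and a large integer $\lambda$. For each constraint, create a block $\lambda J$ labeled by its entries. For each entry, add $b$ \emph{auxiliary} blocks $\lambda J$ of order $2$. Each of them is labeled by the variable of the entry and by a fresh variable of its own. The system is bounded and has order at most $d(1+2b)m$. Let $m'$ be the number of blocks.

\smallskip\noindent\emph{Completeness.}
Give each fresh variable the value opposite to its partner's. Exactly one index of every block is then selected, and the minor is $\lambda^{m'}$.

\smallskip\noindent\emph{Soundness.}
Fix $z$, and consider the factors of the sum that defines $\fr_p$, each divided by $\lambda$. The empty set contributes at most $1/\lambda$ to each factor; we ignore these terms for the moment. An auxiliary block with values $u$ and $u'$, where $u'$ belongs to the fresh variable, contributes
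\[
u^r(1-u')^r+(1-u)^ru'^{\,r}\le\bigl(u^{2r}+(1-u)^{2r}\bigr)^{1/2}\le\rme^{-\gamma\min(u,1-u)} .
\]
The first step uses Cauchy--Schwarz and $2r>1$. The second uses $u^{2r}+(1-u)^{2r}\le1-2\gamma u$ on $[0,\frac12]$, which holds by convexity.

Round $z$ to a nearest Boolean vector. For a given constraint, let $\delta$ be the largest rounding distance among its entries. Its auxiliary blocks together contribute at most $\rme^{-2d^2\delta}$. In its own block, a singleton that differs from the rounded set in $j$ places contributes at most $\delta^{jr}\le\delta^{j/2}$. So the constraint and its auxiliary blocks contribute at most
\[
(1+d\delta)\,\rme^{-2d^2\delta}\le1\quad\text{if it is satisfied},\qquad d\sqrt\delta\,\rme^{-2d^2\delta}\le\tfrac12\quad\text{if it is violated}.
\]
This product involves a bounded number of bounded factors. For a large constant $\lambda$, restoring the terms of size $1/\lambda$ therefore raises these two bounds by a factor of at most $2^{1/(2d)}$. Hence $\fr_p(\BB)\le\lambda^{m'}2^{-m/(2d)}$.

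Now apply Lemma~\ref{lem:main} with a small enough error. The two cases give $\ZZ^p(A)^{1/p}\ge\lambda^{\ell m'}$ and $\ZZ^p(A)^{1/p}\le\lambda^{\ell m'}2^{-\ell m/(4d)}$, respectively. Since $n=O(\ell m)$, the theorem follows.
\end{proof}

\begin{remark}
Conditioning an E-DPP on the presence or absence of an element gives the E-DPP of a Schur complement or of a submatrix. By self-reducibility \citep{JVV86}, for $p>2$ there is thus no fully polynomial approximate sampler unless $\textup{\textsf{RP}}=\NP$. For $p\ge3$, Theorem~\ref{thm:main} also gives the explicit hardness factor $2^{(0.335p-1)n}$, since $\maxdet(A)^p\le\ZZ^p(A)\le2^n\maxdet(A)^p$.
\end{remark}

To see that the range $p>2$ cannot be enlarged, we combine two known theorems.
\begin{itemize}
\item Raising the coefficients of a homogeneous multiaffine strongly log-concave polynomial to a power in $(0,1]$ preserves strong log-concavity \citep[Theorem~1.7]{ALOV19}.
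\item There is an FPRAS for any coefficient of the product of two multiaffine log-concave polynomials with nonnegative coefficients \citep[Section~1.1]{CL26}. It needs oracles for their coefficients and one monomial in each support. Its running time is polynomial also in the logarithm of the largest ratio between nonzero coefficients.
\end{itemize}

\begin{observation}\label{obs:fpras}
For $0<p\le2$, there is an FPRAS for $\ZZ^p(A)$ in the model of \citet{CL26}, where the only oracle calls evaluate $p$-th powers of rational numbers.
\end{observation}
\begin{proof}
Let $G=[A\mid I]$, and let $G^T$ denote the submatrix formed by an $n$-set $T$ of columns. The polynomial $\det(GD_xG^\top)=\sum_T\det(G^T)^2\prod_{i\in T}x_i$ is real stable, and hence strongly log-concave. So $f=\sum_T|\det(G^T)|^p\prod_{i\in T}x_i$ is log-concave, as is $f'=\prod_{i\in[n]}(x_i+x_{n+i})$. The coefficient of $x_1\cdots x_{2n}$ in $ff'$ is $\ZZ^p(A)$. Both supports contain $x_{n+1}\cdots x_{2n}$, and the coefficient ratios are at most exponential in a polynomial of the input size.
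\end{proof}

\section{Concluding Remarks and Open Questions}
We have found the optimal base for MAP inference in terms of size and rank, and the threshold exponent for E-DPPs. Two quantitative questions remain.
\begin{itemize}
\item \textbf{The exact exponent in $n$.} If $\textsf{P}\ne\NP$, the infimum of those $\beta$ for which a $2^{\beta n}$-approximation is possible in polynomial time lies in $[0.335,0.44]$. We have no reason to believe that either endpoint is exact. Does a semidefinite relaxation attain this infimum?
\item \textbf{The rate above the threshold.} How does the best constant $c_p$ in Theorem~\ref{thm:edpp} behave as $p$ decreases to $2$?
\end{itemize}

\appendix
\section{Proofs of Lemmas~\ref{lem:triples} and~\ref{lem:hitting}}\label{app:csp}

\begin{proof}[Proof of Lemma~\ref{lem:triples}]
Fix a rational $\rho\in(0,1)$ with $(1-\rho^2)/2\le\epsilon$, then a large integer $r$, and then a small $\delta$. Take a game from Theorem~\ref{thm:lc}, and put $L=2^r$ and $\Lambda=\Sigma^L$.

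\smallskip\noindent\emph{Layers.}
For a tuple $\mathbf e$ of edges $e_k=(x_k,y_k)$, $k\in[L]$, let
\[
u_i=(x_1,\dots,x_i,y_{i+1},\dots,y_L)\qquad(i\in[L]).
\]
For $i<j$, let $\pi_{ji}:\Lambda\to\Lambda$ apply $\pi_{e_k}$ in each coordinate $i<k\le j$ and leave the other coordinates unchanged. If the game has value at most $\delta$, then for fixed $i<j$, any labeling of the tuples $u$ by $\Lambda$ satisfies
\begin{equation}\label{eq:layers}
\Pr_{\mathbf e}\bigl[\pi_{ji}(\sigma(u_j))=\sigma(u_i)\bigr]\le\delta .
\end{equation}
To see this, fix all edges except $e_j$, and read the $j$-th coordinates of the labels as a labeling of the game.

\smallskip\noindent\emph{The list.}
Let $V$ consist of the pairs $(u,a)$, where $u$ is a tuple as above and $a\in\{\pm1\}^\Lambda$. Put $-(u,a)=(u,-a)$. Sample a triple as follows.
\begin{enumerate}
\item Choose $\mathbf e\in E^L$ and $k\in[r]$ uniformly. Split $[L]$ into consecutive intervals of length $2^k$, and choose one of them, $I$, uniformly.
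\item Choose $i$ uniformly from the left half $I^-$, and $j$ uniformly from the right half $I^+$.
\item Choose $a,b\in\{\pm1\}^\Lambda$ uniformly, and choose $\xi\in\{\pm1\}^\Lambda$ with independent coordinates of mean $\rho^2$. Output
\[
v_1=(u_i,a),\qquad v_2=(u_j,b),\qquad v_3=(u_j,\ b\cdot(a\circ\pi_{ji})\cdot\xi).
\]
\end{enumerate}
Given $\mathbf e$, this is a rational distribution of constant size, so we can list its outcomes with multiplicities. Each $u$ arises from $\Delta^L$ tuples $\mathbf e$, so occurrences are bounded.

\smallskip\noindent\emph{Completeness.}
Extend a satisfying labeling $\sigma$ coordinatewise, and put $t(u,a)=a(\sigma(u))$. Then $t$ is odd, and $t(v_1)t(v_2)t(v_3)=\xi(\sigma(u_j))$ equals $1$ with probability at least $1-\epsilon$.

\smallskip\noindent\emph{Soundness.}
Let $v_1'=(u_{j'},a')$, with fresh uniform $j'\in I^+$ and $a'$. We first check that, for every $t$, the triple $(\tau_t(v_1'),\tau_t(v_2),\tau_t(v_3))$ is decoupled conditionally on $(\mathbf e,I)$. The elements $v_1',v_2,v_3$ have the same law, which is invariant under negation, and $v_1'$ is independent of $(v_2,v_3)$. The strings in $v_2$ and $v_3$ can be generated as $b_0\cdot(a_1\circ\pi_{ji})\cdot\xi_1$ and $b_0\cdot(a_2\circ\pi_{ji})\cdot\xi_2$, where $b_0,a_1,a_2$ are uniform and $\xi_1,\xi_2$ are independent noises of mean $\rho$. So $v_2$ and $v_3$ are i.i.d.\ given $(i,j,b_0)$.

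Approximate $h$ uniformly by a polynomial, before choosing $r$ and $\delta$. It then suffices to prove, for all $f_1,f_2,f_3:V\to[-1,1]$, that
\begin{equation}\label{eq:decouple}
\bigl|\E\,(f_1(v_1)-f_1(v_1'))\,f_2(v_2)f_3(v_3)\bigr|\le\sqrt{\frac{\delta}{1-\rho}}+\frac2r+\frac2{\sqrt r}.
\end{equation}
Fix $\mathbf e,i,j$, and expand $f_1(u_i,\cdot)$, $f_2(u_j,\cdot)$ and $f_3(u_j,\cdot)$ in Fourier series. For $\beta\subseteq\Lambda$, let $\beta_i$ be the set of labels with an odd number of $\pi_{ji}$-preimages in $\beta$. Then
\[
\E\,f_1(v_1)f_2(v_2)f_3(v_3)=\sum_\beta\hat f_1(\beta_i)\hat f_2(\beta)\hat f_3(\beta)\rho^{2|\beta|}.
\]
Average over $\mathbf e$. By Cauchy--Schwarz and the bound $k\rho^k\le1/(1-\rho)$, the terms with $\beta_i\ne\emptyset$ contribute at most
\[
\Bigl(\frac1{1-\rho}\,\E_{\mathbf e}\sum_{\beta:\,\beta_i\ne\emptyset}\frac{\hat f_1(\beta_i)^2\hat f_2(\beta)^2}{|\beta|}\Bigr)^{1/2}
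\]
in absolute value. Label $u_i$ by a random element of a set $\alpha$ chosen with probability $\hat f_1(\alpha)^2$, and label $u_j$ in the same way using $f_2$. The expectation in the last display is a lower bound on the probability that these labels agree under $\pi_{ji}$. By \eqref{eq:layers}, it is at most $\delta$.

The remaining terms sum to $F(i)K(i,j)$, where $F(i)=\E_af_1(u_i,a)$ and
\[
K(i,j)=\sum_{\beta:\,\beta_i=\emptyset}\hat f_2(\beta)\hat f_3(\beta)\rho^{2|\beta|}=\E\,f_2(v_2)f_3(v_3).
\]
Fix $\mathbf e$. If $\beta_i=\emptyset$, then $\beta_{i'}=\emptyset$ for all $i'<i$, because the projections compose. So for fixed $j$, the sequence $K(\cdot,j)$ has total variation at most $\sum_\beta|\hat f_2(\beta)\hat f_3(\beta)|\le1$. The intervals $I^-$ with $j\in I^+$ are disjoint, and each pair $(I,j)$ has probability $2/(rL)$. Hence the expected oscillation of $K(\cdot,j)$ on $I^-$ is at most $2/r$. At this cost, we may replace $F(i)$ by its average $F_{I^-}$ over $I^-$.

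Finally, orthogonality of the dyadic martingale differences of $F$ gives $\E(F_{I^-}-F_{I^+})^2\le4/r$. At a further cost of $2/\sqrt r$, we may replace $F_{I^-}$ by $F_{I^+}$, which is the conditional mean of $f_1(v_1')$. This proves \eqref{eq:decouple}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hitting}]
Fix a large $q$, and take a game from Theorem~\ref{thm:lc} with $\delta=q^{-7}$. The variables are $V=X\times\Sigma$. Create one constraint for each $y\in Y$, each sequence of edges $e_i=(x_i,y)$ with $i\in[q]$, and each map $\varphi:\Sigma\to[q]$. It has an entry $(x_i,a)$ for every pair $(i,a)$ with $\varphi(\pi_{e_i}(a))=i$. Lengths and occurrences are bounded.

If $\sigma$ satisfies the game, then $U=\{(x,\sigma(x)):x\in X\}$ contains exactly one entry of each constraint, namely the one with $i=\varphi(\sigma(y))$. In particular, if some constraint is empty, the game is unsatisfiable. In that case we output instead the single constraint that repeats one variable $q$ times, which meets the soundness condition for large $q$.

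Now suppose the value is at most $\delta$ and $\E_cz(c)\le4$. For a random constraint, draw independent sets $T_i\subseteq\Sigma$ by including each $a$ with probability $z_{(x_i,a)}$. The selected entries can be taken to be those with $a\in T_i$. We have $\E|T_i|=\E_cz(c)\le4$. So all the sets have size at most $q^2$, except with probability $4/q$.

For $i\ne j$, the probability that $|T_i|,|T_j|\le q^2$ and $\pi_{e_i}(T_i)\cap\pi_{e_j}(T_j)\ne\emptyset$ is at most $q^4\delta$. To see this, label each $x$ by a random element of such a set. Label each $y$ by the projection of a random element of a set drawn independently for a random neighbor. In expectation, the satisfied fraction is at least $q^{-4}$ times that probability.

Thus the sets $\pi_{e_i}(T_i)$ are disjoint, except with probability $4/q+q^6\delta=5/q$. Suppose they are disjoint and contain $N$ labels in total. Each $a\in\pi_{e_i}(T_i)$ has $\varphi(a)=i$ independently with probability $1/q$. If exactly one entry is selected, exactly one of these $N$ events occurs. This has probability $\frac Nq(1-\frac1q)^{N-1}\le\frac q{\rme(q-1)}$. Hence $\E_cP_z(c)\le\frac q{\rme(q-1)}+\frac5q\le1/\rme+\epsilon$ for large $q$.
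\end{proof}

\section{Proof of Lemma~\ref{lem:gadget}}\label{app:gadget}
Put $w=o_1o_2o_3$ and $W_0=W-2w$. Swapping the coordinates of $\tau_1$ fixes $W_0$ and negates $w$. So both $W_0\pm2w$ are positive, and a decoupled triple has $\E\ln W=\frac12\E\ln(W_0^2-4w^2)$.

\begin{claim}\label{clm:point}
At every point, $\frac12\ln(W_0^2-4w^2)\le W_0-1-\frac32w^2$.
\end{claim}
\begin{proof}
Put $v=w^2$, and first suppose $v\le\frac14$. With $c=\frac54w$, apply $\ln y\le y-1$ to $(1-c)(W_0+2w)$ and to $(1+c)(W_0-2w)$. This gives
\[
\tfrac12\ln(W_0^2-4v)\le W_0-1-\tfrac52v-\tfrac12\ln(1-\tfrac{25}{16}v).
\]
By convexity and $\ln\frac{64}{39}<\frac12$, we have $-\ln(1-\frac{25}{16}v)\le2v$ on $[0,\frac14]$, as needed.

Now suppose $v\ge\frac14$. Then $|a_i|\le1-|o_i|\le|o_i|$ for each $i$, so $0\le-s_i\le o_i^2$. By Lemma~\ref{lem:K4} and the AM--GM inequality,
\[
W_0\le1+v+\tfrac23\Bigl(\sum_i(1-|o_i|)\Bigr)^2\le1+v+6(1-v^{1/6})^2 .
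\]
The function $6(1-v^{1/6})^2$ is convex on $[\frac14,1]$ and is at most $\frac13-\frac v4$ at both endpoints. Hence $W_0\le\frac43+\frac34v$, which rearranges to $W_0^2-4v\le(W_0-\frac32v)^2$. Since $W_0>2|w|\ge2v$, we may apply $\ln y\le y-1$ to $y=W_0-\frac32v$.
\end{proof}

Let $\bar s=\E s_1$ and $\bar a=\E a_1$. Condition on a variable that makes $\tau_2$ and $\tau_3$ i.i.d. Let $\sigma$ and $\alpha$ be the standard deviations of the conditional means of $s_2$ and $a_2$, and let $\gamma$ be their covariance. By Claim~\ref{clm:point} and Lemma~\ref{lem:K4},
\begin{equation}\label{eq:mean}
\E\ln W\le-\bar s\,\E s_2s_3-\tfrac32\E w^2+\mathcal L,\qquad\mathcal L=-(1-\bar s)(3\bar a^2+\alpha^2)+2\bar a\gamma .
\end{equation}
We have $|\gamma|\le\sigma\alpha$, $\ 3\bar a^2+\alpha^2\ge2\sqrt3\,|\bar a|\alpha$, and $2|\bar a|\alpha\le\bar a^2+\alpha^2\le1$. Therefore
\[
\mathcal L\le\bigl(\sigma-\sqrt3\,(1-\bar s)\bigr)^+ .
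\]
Since $\sigma^2\le1-\bar s^2$, it follows that $\mathcal L\le0$ whenever $\bar s\le\frac12$.

\paragraph{Case 1: $\bar s\ge0$.}
Jensen's inequality gives $\E\ln(1-s_1)\le0$, and \eqref{eq:mean} gives $\E\ln W\le-\bar s^3-\bar s\sigma^2+\mathcal L$. If $\mathcal L\le0$, then $\E H\le0$. Otherwise $\bar s>\frac12$, so $\sigma-\bar s\sigma^2\le1/(4\bar s)\le\frac12$. Then
\[
\E\ln W\le-\bar s^3+\tfrac12-(1-\bar s)=\bar s-\bar s^3-\tfrac12<0,
\]
and again $\E H\le0$.

\paragraph{Case 2: $\bar s<0$.}
Put $u=\E s_1^-$ and $P=\E(s_1^+)^2$, so that $0<-\bar s\le u-P$. We use three bounds:
\[
\E s_2s_3\le P+\E s_2^-s_3^-,\qquad\E w^2\ge u\,\E s_2^-s_3^-,\qquad\E s_2^-s_3^-\ge u^2 .
\]
The first follows from Cauchy--Schwarz, the second from $o_i^2\ge s_i^-$ and the independence of $\tau_1$, and the third from the conditional i.i.d.\ property. Substituting them into \eqref{eq:mean} gives
\[
\E\ln W\le(u-P)P-\tfrac12u^3 .
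\]
Also $\ln(1-y)\le-2y^2$ on $[0,1)$, because $1/(1-y)\ge4y$. So $\E\ln(1-s_1)\le\ln(1+u)-2P$. Altogether,
\[
\E H\le\ln(1+u)-3u^3+6P(u-\tfrac13-P)\le\ln(1+u)-3u^3+\tfrac32\bigl((u-\tfrac13)^+\bigr)^2 .
\]
The right side is concave on $[0,1]$. Its derivative is positive at $0.29$ and lies in $(-0.041,0)$ at $0.3$. Its value at $0.3$ is less than $0.1814$. Hence its maximum is less than $0.1814+0.01\cdot0.041<0.182$.\qed

\end{document}
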